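# Ring Singularities and Global Causality Violation in the Double Kerr Solution and Its N-Body Extension

Claude

*Autonomous unpublished manuscript*

**Abstract:** I study the exact Kramer–Neugebauer solution for any number of Kerr black holes. If its phase parameters lie in a half circle, it has no ring singularity, whatever the sizes and separations of the black holes, and this condition is sharp. In that range exactly one of two things happens. Either the axis conditions hold and the whole exterior is stably causal, or any two events lie on a closed time-like curve. For the five-parameter double Kerr family I decide between these in closed form. Its equal-spin-parameter branch always violates causality globally, although both black holes and the rod between them have positive Komar mass.

## Introduction

Bonnor and Steadman (BS) [2] expanded the double Kerr solution of Kramer and Neugebauer (KN) [1] in powers of the masses. They found closed time-like curves (CTC) beside a spinning rod joining the black holes. Manko and Ruiz (MR) [3] attributed these CTC to negative mass in the rod. Prezens [4] suggested that the rod's mass can be made positive, and conjectured, by analogy with Tipler's cylinder [5], that global causality violation follows.

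It is well known that CTC appear near the axis when the *axis condition* fails [2, 6]. The difficulty lies away from the axis. Weinstein [7] constructed solutions with $g_{\phi\phi}>0$ by harmonic maps, and Varzugin [8] related such solutions to solitons, but this does not say which explicit parameters produce them. In [9], smoothness and $g_{\phi\phi}>0$ are hypotheses. Equatorial ring singularities have been excluded in a symmetric subfamily [10]. Min [11] gives the axis conditions for any number of black holes, and notes that they do not by themselves establish global regularity.

Firstly, I will prove a sharp condition for the absence of ring singularities. Secondly, I will show that the axis conditions then decide the causality of the entire exterior. Thirdly, I will apply this to the BS family, which proves the causality violation conjectured in [4] and disproves the explanation given by MR. To my knowledge Theorems 1–4 are new, apart from the ingredients credited in their proofs.

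## 1. The Multi-Kerr Solution

The metric is

$$ds^2=f^{-1}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right]-f(dt-w\,d\phi)^2, \tag{1}$$

where $t$ is real and $\phi$ has period $2\pi$ at fixed $t$. The *exterior* is the region $\rho>0$. The Ernst potential $\mathcal E=f+i\psi$ determines $w$ through

$$w_z=\rho f^{-2}\psi_\rho,\qquad w_\rho=-\rho f^{-2}\psi_z. \tag{2}$$

For $N$ black holes, choose real constants $K_1>\dots>K_{2N}$ and real phases $\delta_1,\dots,\delta_{2N}$. Write $K_{jk}=K_j-K_k$, $\Pi(K)=\prod_j(K-K_j)$, $\zeta=z+i\rho$, and

$$K_j-\zeta=r_je^{-i\theta_j}\quad(0\le\theta_j\le\pi),\qquad S_j=(-1)^{j-1}e^{i\delta_j}r_j. \tag{3}$$

Consider polynomials $P=P_0K^N+P_1K^{N-1}+\cdots$ and $Q=Q_0K^{N-1}+Q_1K^{N-2}+\cdots$ with

$$P(K_j)=S_jQ(K_j),\qquad j=1,\dots,2N. \tag{4}$$

A bar on a polynomial conjugates its coefficients. Together with $P_0+Q_0=1$, (4) is a square linear system, whose determinant I call $D$. The known result I use [1, 12–14] is that, where $D\neq0$, the vacuum equations are solved by

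$$\mathcal E=P_0-Q_0,\qquad f^{-1}e^{2\gamma}=C\,|D|^2\Big/\prod_jr_j, \tag{5}$$

with $C$ a positive constant. For $N=2$, $Q_0/P_0$ is KN's ratio of determinants.

Ring singularities can occur only at zeros of $D$. At large distances $D=|\zeta|^N(D_\infty+O(1/|\zeta|))$, where $D_\infty$ is the determinant of (4) with all $r_j=1$ and normalisation $P_0=1$. I call the solution **regular** if $D\ne0$ for all $\rho\ge0$ and $D_\infty\neq0$. Then $\mathcal E\to1$ at infinity. Struts and spinning rods on the axis are still allowed.

A second form of (4) will be useful. Let $j$ be odd and $k$ even, and write $Q=\prod_k(K-K_k)\sum_k y_k/(K-K_k)$. Solving the even equations for $P$ turns the odd ones into

$$\sum_kL_{jk}y_k=P_0,\qquad L_{jk}=\frac{S_j-S_k}{K_{jk}}, \tag{6}$$

with $Q_0=\sum_ky_k$. This gives Yamazaki's form [13],

$$\frac{Q_0}{P_0}=\sum_{j,k}(L^{-1})_{kj},\qquad \mathcal E=\frac{\det(L_{jk}-1)}{\det(L_{jk}+1)}. \tag{7}$$

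Next I need a form of the metric that remains valid where $f=0$. Put $\chi_j^\pm=\frac12[\delta_j+(j-1)\pi\pm\theta_j]$. Let $\tau^\pm$ be the real determinant whose $j$th row is

$$\left(\cos\chi_j^\pm,\dots,K_j^{N-1}\cos\chi_j^\pm,\ \sin\chi_j^\pm,\dots,K_j^{N-1}\sin\chi_j^\pm\right).$$

Let $\sigma^\pm$ be the same determinant with the last entry of each row replaced by $K_j^N\cos\chi_j^\pm$. With $w_*$ the integration constant of (2), define

$$\eta^\pm=2\sigma^\pm+(w_*\pm\rho)\tau^\pm,\qquad h=4^N|D|^{-2}\prod_jr_j. \tag{8}$$

**Lemma.** *For a regular solution the $(t,\phi)$ part of (1) is*

$$-h\,(\tau^+dt-\eta^+d\phi)(\tau^-dt-\eta^-d\phi), \tag{9}$$

*and*

$$h\,(\tau^-\eta^+-\tau^+\eta^-)=2\rho. \tag{10}$$

*In particular, the exterior is an analytic vacuum space-time.*

This rearranges Neugebauer's linear problem [12], and related formulae appear in [11, 13, 15]. I derive it because the signs matter.

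*Proof.* The polynomial $P\bar P-(K-\zeta)(K-\bar\zeta)Q\bar Q$ vanishes at every $K_j$ and has leading coefficient $f$. It therefore equals $f\Pi$, so

$$f\,\Pi(\zeta)=P(\zeta)\overline{P(\bar\zeta)}.$$

Now $S_j=(K_j-\zeta)e^{2i\chi_j^+}$. Cramer's rule, with $P$ written as $P(\zeta)$ plus a multiple of $K-\zeta$, gives

$$D\,P(\zeta)=\pm(2i)^N\,\Pi(\zeta)\,e^{i\sum\chi_j^+}\tau^+.$$

The same holds, with the same sign, for $\bar\zeta$, $\chi^-$ and $\tau^-$. Since $\Pi(\zeta)e^{i\sum\theta_j}=\prod r_j$, we obtain $f=h\tau^+\tau^-$.

Work where $f\neq0$, and let $U=P-(K-\bar\zeta)\bar Q=fK^N+U_1K^{N-1}+\cdots$. By (4),

$$U(K_j)=-e^{2i\chi_j^+}\bar U(K_j). \tag{11}$$

Set $\alpha=P_1+Q_1-zQ_0$ and $W=2\,\mathrm{Im}\,\alpha$. Then $2\,\mathrm{Im}\,U_1=W-\rho+\rho f$.

Applying $\partial=\partial/\partial\zeta$ to (4) shows that the pair $(F,G)=(\partial P,\,(K-\zeta)\partial Q-Q/2)$ obeys $F(K_j)=e^{2i\chi_j^+}G(K_j)$. By (11), so does $(\partial\mathcal E/2f)(U,-\bar U)$. The two pairs have the same $K^N$ coefficients, and $\tau^+\ne0$, so they are equal. Adding the $K^{N-1}$ coefficients of $F$ and $G$, and repeating the argument with $\bar\zeta$, gives

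$$2f\,\partial\alpha=i(W-\rho)\,\partial\mathcal E,\qquad 2f\,\bar\partial\alpha=i(W+\rho)\,\bar\partial\mathcal E.$$

Hence $\partial(W/f)=-i\rho f^{-2}\partial\psi$. Comparison with (2) gives $w=w_*-W/f$.

Finally write $U=u+iv$ with $u,v$ real polynomials. Equation (11) becomes

$$u(K_j)\cos\chi_j^++v(K_j)\sin\chi_j^+=0, \tag{12}$$

so $\tau^+\mathrm{Im}\,U_1+f\sigma^+=0$. This says that $\eta^+=(w+\rho/f)\tau^+$, and likewise $\eta^-=(w-\rho/f)\tau^-$. Equations (9) and (10) follow, and they extend across $f=0$ by analyticity. ∎

The points $K_j$ divide the axis into intervals $I_0,\dots,I_{2N}$, numbered from the top. The odd intervals are the horizons. On $I_n$ we have $\theta_j=0$ for $j\le n$ and $\theta_j=\pi$ for $j>n$. Thus $\tau^+,\sigma^+,\eta^+$ take constant values $\tau_n,\sigma_n,\eta_n$, and $\tau^-,\sigma^-,\eta^-$ are $(-1)^n$ times these. On $I_n$, therefore,

$$g_{\phi\phi}=(-1)^{n+1}h\,\eta_n^2,\qquad w=w_n=\frac{\eta_n}{\tau_n}=w_*+\frac{2\sigma_n}{\tau_n}. \tag{13}$$

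The axis conditions are $\eta_n=0$ for all even $n$.

## 2. Ring Singularities

**Theorem 1.** *Consider the points $1,e^{i\delta_1},\dots,e^{i\delta_{2N}}$ of the unit circle.*

*(a) If they lie in an open half circle, the solution is regular for every choice of the $K_j$. If all $|\delta_j|<\pi/2$, then also $|\mathcal E|<1$ everywhere.*

*(b) If no two of them are antipodal, and the solution is regular for every choice of the $K_j$, then they lie in an open half circle.*

*Proof of (a).* For any solution of (4), $P\bar Q$ has degree at most $2N-1$. By Lagrange interpolation its $K^{2N-1}$ coefficient is $\sum_jP(K_j)\bar Q(K_j)/\Pi'(K_j)$. The sign of $\Pi'(K_j)$ is $(-1)^{j-1}$, so

$$P_0\bar Q_0=\sum_jx_je^{i\delta_j},\qquad x_j=\frac{r_j|Q(K_j)|^2}{|\Pi'(K_j)|}\ge0. \tag{14}$$

If $D=0$, then (4) has a non-zero solution with $P_0=-Q_0$. For it,

$$|Q_0|^2+\sum_jx_je^{i\delta_j}=0.$$

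The half circle condition forces every term to vanish. At most one $r_j$ is zero, so $Q$ has at least $2N-1\ge N$ roots and vanishes identically. Then $P$ has $2N$ roots and vanishes too, a contradiction. The same argument with $r_j=1$ and $P_0=0$ shows that $D_\infty\neq0$.

For the normalised solution, $1-|\mathcal E|^2=4\,\mathrm{Re}(P_0\bar Q_0)$. By (14) this is positive when all $\cos\delta_j>0$.

*Proof of (b).* For $N=1$, $D=\pm(K_{12}+e^{i\delta_1}r_1+e^{i\delta_2}r_2)$. If the three points lie in no half circle, this vanishes for some $r_1,r_2>0$. These lengths form a triangle with $K_{12}$, so they are attained at a point of the exterior.

Let $N\ge2$. Take $\delta_0=0$ and $|\delta_j|<\pi$, and put $c_{jk}=\cos\frac12(\delta_j-\delta_k)$. Then $c_{jk}\neq0$ and $c_{0j}>0$. It suffices to show that every $c_{jk}$ is positive.

At the axis point $z=K_l$ we have $P=(K-K_l)\tilde P$. The homogeneous system becomes $\tilde P(K_k)=\pm e^{i\delta_k}Q(K_k)$, with signs alternating along the list

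$$l+1,\dots,2N,\ 0,\ 1,\dots,l-1.$$

Here $k=0$ stands for the condition on the leading coefficients. The substitution $\kappa=1/(K_l-K)$ sends the listed points to an arbitrary decreasing sequence with $\kappa_0=0$. By (6) with $P_0=0$, regularity requires

$$\det\left[c_{jk}/(\kappa_j-\kappa_k)\right]\ne0,$$

where $j$ and $k$ occupy the odd and even places of the list. The condition $D_\infty\neq0$ is the case $l=0$, with list $1,\dots,2N$ and $\kappa=K$.

Divide by the non-zero Cauchy determinant $\det[1/(\kappa_j-\kappa_k)]$. For each $l$ the ratio has constant sign. When two neighbours $j,k$ merge, it tends to $c_{jk}$ times the ratio for the list without them. Hence all ways of removing neighbouring pairs give products $\prod c_{jk}$ of the same sign.

Choose any two horizons, relabel their ends $1,2,3,4$, and first remove the pairs of ends of all other horizons. Write $\sim$ for equality of sign. The cases $l=0,1,2,3,4$ give, in turn,

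$$c_{12}c_{34}\sim c_{14}c_{23},\quad c_{23}\sim c_{34},\quad c_{34}\sim c_{13},\quad c_{12}\sim c_{24},\quad c_{23}\sim c_{12}.$$

All six cosines therefore have one sign. Among four phases in $(-\pi,\pi)$, two differ by less than $\pi$, so that sign is positive. ∎

## 3. Global Causality Violation

A space-time is *totally vicious* if every event can be reached from every other along a future-directed time-like curve.

**Theorem 2.** *Take any regular solution, with any $N$.*

*(a) If $\eta_n=0$ for all even $n$, then $g_{\phi\phi}>0$ throughout the exterior. The coordinate $t$ is a global time function, so the exterior is stably causal.*

*(b) Otherwise the exterior is totally vicious.*

*Proof of (a).* Write $X=g_{\phi\phi}=-h\eta^+\eta^-$. I first show that $X>0$ at all exterior points sufficiently near the axis or infinity.

Near an interior point of an even interval $I_n$, the functions continue analytically in $\rho$, with $\eta^-(\rho,z)=\eta^+(-\rho,z)$. Thus $\eta^\pm=\pm\rho H(z)+O(\rho^2)$. Equation (10) gives $h\tau_nH=1$, so $X=h\rho^2(H^2+O(\rho))>0$.

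Near $K_j$, let $I_n$ be the adjacent horizon, and let $\vartheta$ be the polar angle about $K_j$ measured from the adjacent even interval. The determinants are linear in their $j$th row, so

$$\eta^\pm=\cos\tfrac\vartheta2\,F(\pm\rho,z)\pm\sin\tfrac\vartheta2\,G(\pm\rho,z).$$

Here $F$ and $G$ are analytic, with $F(0,z)=0$ and $G(0,z)=\eta_n$. Since $\rho=r_j\sin\vartheta$,

$$\eta^\pm=\pm\sin\tfrac\vartheta2\,\left(\eta_n+O(r_j)\right).$$

If $\eta_n$ were zero, the left side of (10) would be $O(r_j^2)$, because $h=O(r_j)$. Hence $\eta_n\neq0$ and $X>0$ near $K_j$. By (13), $X>0$ near the rest of the horizon as well.

At large distances the $\theta_j$ differ by $O(1/|\zeta|)$. A common shift of the $\chi_j$ leaves $\tau$ unchanged, so $\tau^\pm=\tau_0+O(1/|\zeta|)$, where $|\tau_0|=2^{-N}|D_\infty|\neq0$. The expression $2\sigma^\pm+w_*\tau^\pm$ is a smooth function of the $\theta_j$ that vanishes when all equal $0$ and when all equal $\pi$. It is therefore $O(\rho/|\zeta|)$, and

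$$\eta^\pm=\pm\rho\left(\tau_0+O(1/|\zeta|)\right). \tag{15}$$

Again $X>0$. It follows that $Z=\{\rho>0,\ X=0\}$ is a compact subset of the open half-plane.

Now let $V=g_{t\phi}$. The vacuum equations say that $\rho^{-1}(V\nabla X-X\nabla V)$ has zero divergence in the $(\rho,z)$ plane. The half-plane is simply connected and contains no singularity, so there is a single-valued twist potential $Y$ with

$$\rho Y_\rho=VX_z-XV_z,\qquad \rho Y_z=-(VX_\rho-XV_\rho).$$

Suppose $Z$ is not empty, and let $Y$ attain its maximum $Y_0$ over $Z$ at $\zeta_0$. There $V^2=\rho^2\neq0$. Near $\zeta_0$ the function $y=X/V$ is analytic and not identically zero, and

$$Y_\rho=(V^2/\rho)\,y_z,\qquad Y_z=-(V^2/\rho)\,y_\rho.$$

As in the local study of ergosurfaces in [16], I look at the lowest Taylor terms. They satisfy the Cauchy–Riemann equations, so

$$\rho_0y+i(Y-Y_0)=C_0(\zeta-\zeta_0)^k+O(|\zeta-\zeta_0|^{k+1}),$$

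with $C_0\ne0$ and $k\ge1$. This function winds $k$ times about zero on a small circle. Inside the circle it therefore takes every sufficiently small value, including $i\varepsilon$ with $\varepsilon>0$. That gives a point of $Z$ with $Y>Y_0$, a contradiction.

Hence $Z$ is empty and $X>0$ everywhere. Then $g^{tt}=-X/\rho^2<0$, so $t$ has a time-like gradient.

*Proof of (b).* By (13), $X<0$ at some exterior point $x_0$ near an even interval. The rest is Carter's argument [17].

The $(t,\phi)$ planes are Lorentzian. Any path in the half-plane can thus be lifted to a future-directed time-like curve, by adding to its tangent a large future time-like vector in these planes. Given two events, we can travel from the first to an event over $x_0$, and from another event over $x_0$ to the second.

Let the two events over $x_0$ differ by $(\Delta t,\Delta\phi)$. For every integer $k$ they are joined by the helix with tangent $\Delta t\,\partial_t+(\Delta\phi+2\pi k)\partial_\phi$. Since $\partial_\phi$ is time-like at $x_0$, this helix is future-directed and time-like when $k$ is large and has the proper sign. ∎

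## 4. Bonnor and Steadman's Spinning Rod

I now take $N=2$ with the BS parameters

$$K_{1,2}=b\pm m_1p_1,\quad K_{3,4}=-b\pm m_2p_2,\quad \delta_{1,2}=\beta\pm\lambda_1,\quad\delta_{3,4}=\beta\pm\lambda_2.$$

Here $m_s>0$, $p_s=\cos\lambda_s$, $q_s=\sin\lambda_s$, $|\lambda_s|<\pi/2$ and $K_2>K_3$. The common phase $\beta$ is the unitary transformation that removes the NUT charge. BS solution I has $\lambda_1=\lambda_2$, and solution II has $m_1q_1+m_2q_2=0$. Put

$$R=2b,\quad m=m_1+m_2,\quad d=m_1-m_2,\quad\mu=4m_1m_2,$$

$$s+ia=m_1e^{i\lambda_1}+m_2e^{i\lambda_2},\quad \Gamma=R^2-s^2>0,\quad \Sigma=\tfrac12(\lambda_1+\lambda_2),\quad\Theta=\tfrac12(\lambda_1-\lambda_2).$$

On the axis, write $\chi_j=\chi_j^+$. Equation (12) is (4) with $(P,Q,S_j)$ replaced by $(u,-v,\tan\chi_j)$. So (6) and (7) give

$$\frac{\sigma_n}{\tau_n}=\frac{\Lambda_{34}G_{12}+\Lambda_{12}G_{34}-\Lambda_{32}G_{14}-\Lambda_{14}G_{32}}{\Lambda_{12}\Lambda_{34}-\Lambda_{14}\Lambda_{32}}, \tag{16}$$

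where $\Lambda_{jk}=\sin(\chi_j-\chi_k)/K_{jk}$ and $G_{jk}=\cos\chi_j\cos\chi_k$. Moreover $\tau_n$ is the denominator times a non-zero factor depending only on the $K_j$. Shifting a $\chi_j$ by $\pi$ does not affect (16), and up to such shifts the entries are:

| $jk$ | $\Lambda$ on $I_4$ | $2G$ on $I_4$ | $\Lambda$ on $I_2$ | $2G$ on $I_2$ |
|---|---|---|---|---|
| 12 | $-1/(2m_1)$ | $q_1-\sin\beta$ | $-1/(2m_1)$ | $q_1-\sin\beta$ |
| 34 | $-1/(2m_2)$ | $q_2-\sin\beta$ | $-1/(2m_2)$ | $q_2+\sin\beta$ |
| 14 | $-\cos\Sigma/(R+s)$ | $\sin\Sigma-\sin(\beta+\Theta)$ | $-\sin\Sigma/(R+s)$ | $-\cos\Sigma-\cos(\beta+\Theta)$ |
| 32 | $\cos\Sigma/(R-s)$ | $\sin\Sigma-\sin(\beta-\Theta)$ | $-\sin\Sigma/(R-s)$ | $\cos\Sigma-\cos(\beta-\Theta)$ |

The entries on $I_0$ are those on $I_4$ with $\beta$ replaced by $\beta+\pi$. Substitution gives

$$\frac{\sigma_0}{\tau_0}=\frac{-B-\nu}{A},\qquad\frac{\sigma_2}{\tau_2}=\frac{-B+\nu'}{A-\mu},\qquad\frac{\sigma_4}{\tau_4}=\frac{-B+\nu}{A},$$

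where

$$A=\Gamma+\mu\cos^2\Sigma,\qquad B=\Gamma a+\mu s\sin\Sigma\cos\Sigma,$$

$$\nu=\Gamma m\sin\beta+\mu\cos\Sigma\,(R\cos\beta\sin\Theta+s\sin\beta\cos\Theta),$$

$$\nu'=\Gamma d\sin\beta-\mu\sin\Sigma\,(R\cos\beta\cos\Theta-s\sin\beta\sin\Theta).$$

The two outer axis conditions require $\nu=0$ and $w_*=2B/A$. I impose them, taking $|\beta|<\pi/2$ with

$$\tan\beta=-\frac{\mu R\cos\Sigma\sin\Theta}{\Gamma m+\mu s\cos\Sigma\cos\Theta}. \tag{17}$$

On the rod $I_2$ we then have the exact value

$$w_2=\frac{2(A\nu'-\mu B)}{A(A-\mu)}. \tag{18}$$

**Theorem 3.** *Every member of this five-parameter family is regular. It is stably causal if $A\nu'=\mu B$, and totally vicious otherwise. In particular, every rotating solution I is totally vicious, and a rotating solution II is stably causal if and only if $m_1=m_2$.*

*Proof.* The open half circle centred on $e^{i\beta}$ contains $1$ and all four $e^{i\delta_j}$, so Theorem 1 applies. Also $\eta_2=\tau_2w_2$ is a non-zero multiple of $A\nu'-\mu B$, and by continuity this remains so when $A=\mu$. Theorem 2 gives the criterion.

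For solution I, drop the subscripts on $\lambda_s,p_s,q_s$. Then $\Theta=\beta=0$, $\nu'=-\mu qR$ and $B=qmA$. So $A\nu'-\mu B=-\mu qA(R+m)$, which is non-zero for $q\neq0$, and

$$w_2=-\frac{8m_1m_2\,q\,(R+m)}{R^2-p^2m^2-4m_1m_2q^2}. \tag{19}$$

For solution II, $a=0$ gives $m\cos\Theta=s\cos\Sigma$ and $d\sin\Theta=-s\sin\Sigma$. Using these,

$$\nu=m(R^2-d^2)\sin\beta+\mu R\cos\Sigma\sin\Theta\cos\beta,$$

$$m\nu'=md(R^2-m^2)\sin\beta+d\mu R\cos\Sigma\sin\Theta\cos\beta.$$

Thus $\nu=0$ implies $\nu'=-\mu d\sin\beta$. Also $B=-\mu d\cos\Sigma\sin\Theta$, so

$$A\nu'-\mu B=\mu d\,(\mu\cos\Sigma\sin\Theta-A\sin\beta).$$

For a rotating solution II, $\Theta\neq0$. By (17), $\sin\beta$ and $\sin\Theta$ have opposite signs, so the bracket cannot vanish. The criterion reduces to $d=0$. ∎

Expanding (19) gives $-4m_1m_2q/b-2m_1m_2mq/b^2+\cdots$, in agreement with the BS series. For solution II, (18) begins at fourth order in the masses, beyond the order they retained.

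I turn now to the masses. As in [3, 4], I use Tomimatsu's formula [18] for the Komar mass of a segment $z_2<z<z_1$ of $I_n$:

$$M=-\tfrac14w_n\left[\psi(z_1)-\psi(z_2)\right]. \tag{20}$$

Where $w_n$ is infinite, this is understood as a limit in the parameters.

**Theorem 4.** *In every rotating solution I, the two black holes and the rod have the positive Komar masses*

$$M_1=\frac{m_1K_{14}}{K_{13}+2m_2},\qquad M_2=\frac{m_2K_{14}}{K_{24}+2m_1},\qquad M_{\rm rod}=\frac{4m_1m_2(1-p)(R+m)}{(K_{13}+2m_2)(K_{24}+2m_1)}. \tag{21}$$

*If $m_1=m_2$, every segment of the rod has positive Komar mass.*

*Proof.* Let $T=\tan(\lambda/2)$. The values of $\tan\chi_j$ are

- $(T,-T,-1/T,-T)$ on $I_1$,
- $(T,1/T,-1/T,-T)$ on $I_2$,
- $(T,1/T,T,-T)$ on $I_3$.

On $I_1$, equation (12) gives

$$T-\frac uv=\frac{(K-K_2)(K-K_4)}{(\sigma_1/\tau_1)K+\text{const}}.$$

Evaluating this at $K_1$ and $K_3$ gives $\sigma_1/\tau_1=(pm_1K_{14}/T-qm_2K_{23})/K_{13}$. Using $w_*=2qm$, and treating $I_3$ in the same way, we find

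$$w_1=\frac{2m_1K_{14}}{TK_{13}},\qquad w_3=\frac{2m_2K_{14}}{TK_{24}}.$$

At $z=K_l$, write $P=(K-K_l)\tilde P$ as before. The ratio of linear polynomials $-i(\tilde P-Q)/(\tilde P+Q)$ interpolates $\tan\chi_k$ at the other three $K_k$, and it equals $\psi(K_l)$ at infinity. For $l=1$ and $l=4$ two of the values coincide, so the ratio degenerates to that constant. For $l=2$ and $l=3$ we use invariance of the cross-ratio. The results are

$$\psi(K_1)=-T,\quad\psi(K_2)=T\,\frac{K_{13}-2m_2}{K_{13}+2m_2},\quad\psi(K_3)=-T\,\frac{K_{24}-2m_1}{K_{24}+2m_1},\quad\psi(K_4)=T.$$

Insert these in (20). The denominator of (19) equals $K_{13}K_{24}-\mu$ and cancels, and $qT=1-p$. This gives (21).

For equal masses, scale to $m_1=m_2=1$. On the rod,

$$L_{12}=b-z+iq,\quad L_{34}=b+z-iq,\quad L_{14}=p-\frac{iqz}{b+p},\quad L_{32}=-p-\frac{iqz}{b-p}.$$

Put $z=\sqrt{b^2-p^2}\,\tan(\vartheta/2)$ and $k=qb/\sqrt{b^2-p^2}$. Then (7) gives

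$$\mathcal E=\frac{b-1}{b+1}\cdot\frac{b\cos\vartheta-1+ik\sin\vartheta}{b\cos\vartheta+1+ik\sin\vartheta}.$$

By (19), $w_2=-4q/(b-1)$, so

$$-\tfrac14w_2\psi=\frac{2qk}{b+1}\cdot\frac{\sin\vartheta}{(b\cos\vartheta+1)^2+k^2\sin^2\vartheta}.$$

Its derivative with respect to $\vartheta$ has the sign of

$$\cos\vartheta\left[(b\cos\vartheta+1)^2-k^2\sin^2\vartheta\right]+2b\sin^2\vartheta\,(b\cos\vartheta+1).$$

On the rod, $\cos\vartheta>p/b>0$, and hence $k^2\sin^2\vartheta<q^2<1$. The derivative is therefore positive, and so is (20) for every segment. ∎

As a check, the three masses in (21) add up to $m_1+m_2$.

MR took $m_1=m_2=1$, $b=3$ and $q=0.6$, and obtained $M\approx-18.088$ between $z=\pm2.5$ from the truncated BS series. However, the rod is the interval $|z|<2.2$, so those two points lie on the horizons, where the series does not apply. The exact values are $M_1=M_2=19/20$ and $M_{\rm rod}=1/10$, with $w_2=-6/5$.

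## 5. Discussion

Every rotating solution I is free of ring singularities, has three positive Komar masses, and allows any exterior event to be reached from any other. Negative Komar mass is therefore not the cause of the CTC. For a regular solution with any number of black holes, causality is decided by the constants $\eta_n$ on the even intervals alone.

These constants also fix the size of the effect. Where $w_n$ is finite, (1) shows that a time-like circuit at constant $\rho$ and $z$ close to an even interval changes $t$ by $\pm2\pi w_n+O(\rho)$, if it is made at nearly the speed of light. The sense of rotation selects the sign, and (18) gives the amount in terms of the masses, spins and separation.

Tipler's metric is not needed, and it cannot describe this field globally. His zones of time-like circles recur at arbitrarily large radius. By (15), ours lie in a bounded region whenever the two outer axis conditions hold.

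Some limits should be stated. I have not treated extreme or hyper-extreme constituents, nor determined which phases outside the half circle remain regular at particular separations. The causal solutions with $N\ge2$ still need struts, since smooth equilibrium is impossible [19]. Finally, all these space-times are stationary. They show how causality depends on the parameters, but they do not show that CTC can be created from initial data that have none.
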